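\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Bh}{\widehat{\mathbf B}}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\G}{\mathbf G}
\newcommand{\I}{\mathbf I}
\newcommand{\J}{\mathbf J}
\newcommand{\K}{\mathbf K}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Sb}{\mathbf S}
\newcommand{\T}{\mathbf T}
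\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\h}{\mathbf h}
\newcommand{\uu}{\mathbf u}
\newcommand{\Del}{\boldsymbol\Delta}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\toP}{\stackrel{\bbP}{\rightarrow}}
\newcommand{\tod}{\stackrel{d}{\rightarrow}}

\begin{document}

\title{On high-dimensional wavelet eigenanalysis by means of definite matrix pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the two main theorems of Abry, Boniece, Didier and Wendt on the wavelet random matrices of an $r$-variate fractional signal observed in $p$-variate noise. The theorems state that the $r$ largest eigenvalues converge after rescaling, that the others are bounded in probability, and that the $r$ largest log-eigenvalues are jointly asymptotically Gaussian under a simplicity condition. We remove the noise with the triangle inequality. One congruence then turns each rescaled signal eigenvalue into a fixed function of two convergent $r\times r$ matrices. The first theorem follows from the continuity of this function, and the second from its differentiability. The proof involves no eigenvectors, and it works under weaker growth conditions on the dimension and the scale.
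\end{abstract}

\section{Introduction}

The \textit{wavelet transform} of a $p$-variate process $Y=\{Y(t)\}_{t\in\bbZ}$ is a family of linear filters of $Y$, with one output $D(a2^j,k)\in\bbR^p$ for each dyadic scale $a2^j$ and shift $k$. From $n$ observations, one forms the \textit{wavelet random matrix}
\begin{equation}\label{e:W}
\W(a2^j)=\frac1{n_{a,j}}\sum_{k=1}^{n_{a,j}}D(a2^j,k)D(a2^j,k)^*,\qquad n_{a,j}=\frac{n}{a2^j}.
\end{equation}
We are concerned with its eigenvalues $\lambda_1\le\dots\le\lambda_p$ under the model
\begin{equation}\label{e:Y}
Y(t)=\PP X(t)+Z(t).
\end{equation}
In \eqref{e:Y}, the signal $X$ has fixed dimension $r$ and scaling exponents $h_1\le\dots\le h_r$, the $p\times r$ matrix $\PP$ is deterministic, and $Z$ is noise. The scale $a=a(n)$ tends to infinity, and so may $p=p(n)$. Abry, Boniece, Didier and Wendt \cite{ABDW} proved that
\begin{equation}\label{e:intro}
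\frac{\lambda_{p-r+q}(\W(a2^j))}{a^{2h_q+1}}\toP\xi_q(2^j)>0,\qquad q=1,\dots,r,
\end{equation}
and that the other eigenvalues are bounded in probability. They also proved a joint central limit theorem for the logarithms of the ratios in \eqref{e:intro}. In this paper, we give a new proof of both results.

Wavelet eigenanalysis was developed in fixed dimension by Abry and Didier \cite{AD1,AD2}, and the theorems of \cite{ABDW} underlie the high-dimensional estimators of Abry et al.\ \cite{ABDWreg}. The difficulty is that the top eigenvalues grow at different rates. After division by $a^{2h_q+1}$, the signal term of $\W(a2^j)$ and the signal--noise cross terms may still diverge. In \cite{ABDW}, they are controlled by tracking the angles between the eigenvectors and the signal directions. This takes a squeezing argument along random subsequences, an induction over eigenspaces and three Taylor expansions, supported by two propositions and eleven lemmas. We know of no other proof of these theorems.

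Our proof has two steps. First, we compare \textit{square roots} of eigenvalues. The noise moves each of them by $O_\bbP(1)$, so the cross terms never appear and we are left with an $r\times r$ matrix $\K_n$, possibly divergent. Second, we regard the eigenvalues of $\K_n$ as those of the \textit{pair} $(\K_n,\I)$. These do not change when the same congruence is applied to both matrices, and an explicit congruence makes the pair converge to a nondegenerate limit. What remains is the continuous mapping theorem and the delta method.

Both steps draw on known ideas. The first is Weyl's inequality for singular values, which Abry, Didier, Orejola and Wendt \cite{ADOW} have used for the bulk spectrum of wavelet random matrices. The second belongs to the study of graded matrices (Stewart and Zhang \cite{SZ}). Diagonal rescaling of an eigenvalue problem so that it has a regular limit goes back to Lidskii (see Moro et al.\ \cite{MBO}) and was developed for matrix pencils by Akian et al.\ \cite{ABG}. Definite pairs are classical (Stewart and Sun \cite{SS}, Chapter VI).

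The closest work is that of Usevich and Barthelm\'e \cite{UB}. They obtain the leading terms of the eigenvalues of analytic, diagonally scaled symmetric matrices from limits of the regularized inverse $\K(\K+z\I)^{-1}$. The numbers $\mu_\ell$ below are the eigenvalues of such a matrix, and part $(i)$ of Proposition \ref{p:main} is a variant of their result. What we add is to keep the rescaling as an exact identity at each $n$, in terms of a function that does not depend on $n$. The fluctuations then cost only a few more lines than the limits.

Section \ref{s:framework} sets out the assumptions and Section \ref{s:main} states the theorems. Section \ref{s:examples} gives two examples on the scope of the assumptions. The proofs are in Section \ref{s:proofs}, and Section \ref{s:conclusion} lists some open problems. The whole argument consists of Section \ref{s:proofs} and the two elementary lemmas proved in Appendix \ref{s:aux}. No result of \cite{ABDW} is used.

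\section{Framework}\label{s:framework}

\subsection{Notation}

All matrices are real, $^*$ is the transpose and $\|\cdot\|$ is the spectral norm. For a symmetric matrix $\M$, we write $\lambda_1(\M)\le\lambda_2(\M)\le\dots$ for its eigenvalues, and $\M\ge0$ or $\M>0$ if it is positive semidefinite or positive definite. For $c>0$ and a square matrix $\mathbf H$, we set $c^{\mathbf H}=\exp((\log c)\mathbf H)$. Limits are taken as $n\to\infty$.

\subsection{Measurements and wavelet analysis}

We work under \eqref{e:Y}, with $r$ fixed, $p=p(n)\ge r$ and $\PP=\PP(n)$. Let $\phi$ and $\psi$ be a scaling function and a wavelet as in Appendix \ref{s:MRA}. The wavelet coefficients of $Y$ are the finite sums
\begin{equation}\label{e:D}
D(2^i,k)=\sum_{t\in\bbZ}g_{i,k}(t)Y(t),\qquad g_{i,k}(t)=2^{-i/2}\int_\bbR\phi(s-t)\psi(2^{-i}s-k)\,ds.
\end{equation}
Those of $X$ and $Z$ are denoted by $D_X$ and $D_Z$. As in \cite{ABDW}, the number of coefficients available at scale $a2^j$ is taken to be $n_{a,j}$. The only property of the transform needed in the proofs is linearity:
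\begin{equation}\label{e:linear}
D=\PP D_X+D_Z.
\end{equation}

\subsection{Wavelet random matrices and assumptions}

Fix octaves $0\le j_1<\dots<j_m$ and a dyadic sequence $a=a(n)$. Define $\W_X$, $\W_Z$ and $\W_{X,Z}$ as in \eqref{e:W}, with summands $D_XD_X^*$, $D_ZD_Z^*$ and $D_XD_Z^*$. The scaling matrix of $X$ is
\[
\mathbf H=\PP_H\,\h\,\PP_H^{-1},\qquad \h=\diag(h_1,\dots,h_r),\qquad -1/2<h_1\le\dots\le h_r,
\]
where $\PP_H$ is invertible. The normalized signal matrix and its mean are
\begin{equation}\label{e:Bhat}
\Bh_a(2^j)=\PP_H^{-1}a^{-\mathbf H-\I/2}\,\W_X(a2^j)\,a^{-\mathbf H^*-\I/2}(\PP_H^*)^{-1},\qquad \B_a(2^j)=\bbE\Bh_a(2^j).
\end{equation}
The following are the assumptions of \cite{ABDW}. In them, $j$ ranges over $j_1,\dots,j_m$.

\medskip
\noindent{\sc Assumption $(A1)$}: The matrices $\W$, $\W_X$, $\W_Z$ and $\W_{X,Z}$ at scale $a2^j$ are well defined and have integrable entries, and $\bbE\W_{X,Z}(a2^j)=\mathbf 0$.

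\medskip
\noindent{\sc Assumption $(A2)$}: $\|\W_Z(a2^j)\|=O_\bbP(1)$ and $\|\bbE\W_Z(a2^j)\|=O(1)$.

\medskip
\noindent{\sc Assumption $(A3)$}: $\B_a(2^j)\to\B(2^j)>0$ and, for jointly Gaussian, centered symmetric matrices $\boldsymbol\Gamma_j$,
\[
\Big(\sqrt{n_{a,j}}\,\big(\Bh_a(2^j)-\B_a(2^j)\big)\Big)_{j=j_1,\dots,j_m}\tod(\boldsymbol\Gamma_j)_{j=j_1,\dots,j_m}.
\]

\noindent{\sc Assumption $(A4)$}: $a\le n/2^{j_m}$, $\;a/n\to0$, $\;n/a^{h_1+3/2}\to0$ and $pa/n=O(1)$.

\medskip
\noindent{\sc Assumption $(A5)$}: In the $QR$ decomposition $\PP(n)\PP_H=\Q_n\R_n$, where $\Q_n$ has $r$ orthonormal columns and $\R_n$ is invertible, $\R_n\to\R$ with $\A:=\R^*\R>0$.

\medskip
Since $h_1>-1/2$, we have $2h_1+2>h_1+3/2>0$. Hence $(A4)$ implies
\begin{equation}\label{e:rates}
a\to\infty,\qquad n/a\to\infty,\qquad n/a^{2h_1+2}\to0.
\end{equation}
We use $(A4)$ only through \eqref{e:rates}.

\section{Main results}\label{s:main}

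The first result gives the size of the eigenvalues. It is Theorem 3.1 of \cite{ABDW}.

\begin{theorem}\label{t:LLN}
Suppose $(A1$--$A5)$ hold, and let $j\in\{j_1,\dots,j_m\}$. There are deterministic numbers $\xi_q(2^j)\in(0,\infty)$ such that
\begin{equation}\label{e:LLN}
\frac{\lambda_{p-r+q}(\W(a2^j))}{a^{2h_q+1}}\toP\xi_q(2^j),\qquad q=1,\dots,r.
\end{equation}
They are related to the limits at octave $0$ (see Remark \ref{r:zero}) by
\begin{equation}\label{e:scaling}
\xi_q(2^j)=2^{j(2h_q+1)}\xi_q(1).
\end{equation}
The remaining eigenvalues, if any, satisfy
\begin{equation}\label{e:bulk}
0\le\lambda_1(\W(a2^j))\le\dots\le\lambda_{p-r}(\W(a2^j))=O_\bbP(1).
\end{equation}
\end{theorem}

The second result gives the fluctuations. It is Theorem 3.2 of \cite{ABDW}.

\begin{theorem}\label{t:CLT}
Suppose $(A1$--$A5)$ hold, and that
\begin{equation}\label{e:gap}
\xi_\ell(1)\ne\xi_q(1)\quad\text{for all }\ell\ne q\text{ with }h_\ell=h_q.
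\end{equation}
Then, for some $mr\times mr$ matrix $\Sigma_\lambda\ge0$,
\begin{equation}\label{e:CLT}
\Big(\sqrt{n_{a,j}}\,\big\{\log\lambda_{p-r+q}(\W(a2^j))-\log\lambda_{p-r+q}(\bbE\W(a2^j))\big\}\Big)_{q,j}\tod\mathcal N(0,\Sigma_\lambda),
\end{equation}
jointly over $q=1,\dots,r$ and $j=j_1,\dots,j_m$.
\end{theorem}

\begin{remark}\label{r:zero}
Octave $0$ need not be among $j_1,\dots,j_m$. We give $\xi_q(1)$ the meaning it has in the proof in \cite{ABDW}: it is the limit \eqref{e:LLN} at octave $0$ along the sequence $\widetilde a=a2^j$. We show that this limit exists and is determined by $\h$, $\A$ and $\B(1)=\lim\B_{\widetilde a}(1)$. So it is the same number for all $j$ when $\B(1)$ does not depend on the dyadic sequence used, as the notation of $(A3)$ presumes (cf.\ Example \ref{ex:zero}). Our proofs do not rely on this presumption. Without it, \eqref{e:gap} is to be read for each of the $m$ sequences $\widetilde a$.
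\end{remark}

\begin{remark}\label{r:weaker}
The proofs show that both theorems hold with \eqref{e:rates} in place of $(A4)$, and without the condition $\bbE\W_{X,Z}(a2^j)=\mathbf 0$. That the latter is inessential was already pointed out in \cite{ABDW}. The bound $pa/n=O(1)$ is used there in proving \eqref{e:CLT}. Here it plays no role, although one typically needs it to verify $(A2)$.
\end{remark}

\section{Examples}\label{s:examples}

Gaussian and non-Gaussian models that meet the assumptions are given in \cite{ABDW}, Section 4. The two examples below concern Remarks \ref{r:zero} and \ref{r:weaker}, and are not used in the proofs. In both, $p=r=1$ and $\PP=\PP_H=1$.

\begin{example}\label{ex:zero}
Relation \eqref{e:scaling} requires a reading such as that of Remark \ref{r:zero}. Let $Z=0$ and $h_1=-1/4$. Let $c_i=1$ for even $i$ and $c_i=2$ for odd $i$. With independent standard Gaussian variables $\eta_{i,k}$, set
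\[
X(t)=\sum_{i\ge1}\sum_{k\in\bbZ}\sqrt{c_i}\,2^{i/4}\eta_{i,k}\,g_{i,k}(t).
\]
The series converges in $L^2$ because $\sum_kg_{i,k}(t)^2=O(2^{-i})$. The filters $g_{i,k}$, $i\ge1$, are orthonormal, so $D_X(2^i,k)=\sqrt{c_i}\,2^{i/4}\eta_{i,k}$. Let $a(n)$ be the largest power of $4$ not exceeding $n^{9/10}$. Then $(A1$--$A5)$ hold at $j=0,1$ for large $n$, and $\xi_1(2)=2\sqrt2$. The limit at octave $0$ equals $2$ along $2a(n)$, in agreement with \eqref{e:scaling}, but it equals $1$ along $a(n)$.
\end{example}

\begin{example}\label{ex:sharp}
The last condition in \eqref{e:rates} cannot be dropped. Suppose the first two hold, $m=1$, and $X$ satisfies $(A3)$. One such $X$ is the process above with $c_i\equiv1$. Let $Z=\varepsilon\delta X$, where $\delta=a^{-h_1-1/2}$ and $\varepsilon$ is a symmetric random sign independent of $X$. Then $(A1)$, $(A2)$ and $(A5)$ hold, and
\[
\log\W(a2^j)-\log\bbE\W(a2^j)=\log\Bh_a(2^j)-\log\B_a(2^j)+2\varepsilon\delta+O(\delta^2).
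\]
If $n/a^{2h_1+2}\not\to0$, then $\sqrt{n_{a,j}}\,\delta\to c\in(0,\infty]$ along a subsequence. For $c=\infty$, the left-hand side of \eqref{e:CLT} is not tight. For $c<\infty$, its limit along the subsequence is the sum of a Gaussian variable and an independent copy of $2c\varepsilon$, which is not Gaussian.
\end{example}

\section{Proofs of the main results}\label{s:proofs}

For an $r\times r$ matrix $\C\ge0$, define
\[
\kappa_{n,q}(\C)=a^{-2h_q}\lambda_q\big(\R_na^{\h}\C a^{\h}\R_n^*\big),\qquad q=1,\dots,r.
\]
By \eqref{e:Bhat} and $(A5)$,
\[
\PP\W_X(a2^j)\PP^*=a\,\Q_n\big(\R_na^{\h}\Bh_a(2^j)a^{\h}\R_n^*\big)\Q_n^*.
\]
As $\Q_n$ has orthonormal columns, the ordered eigenvalues of this matrix are $p-r$ zeros followed by $a^{2h_q+1}\kappa_{n,q}(\Bh_a(2^j))$, $q=1,\dots,r$. The same holds for its mean, with $\B_a(2^j)$ in place of $\Bh_a(2^j)$. Lemma \ref{l:noise} and $(A2)$ therefore give
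\begin{align}
\lambda_\ell(\W(a2^j))&\le\|\W_Z(a2^j)\|=O_\bbP(1),\qquad \ell\le p-r,\label{e:red0}\\
\Big(\frac{\lambda_{p-r+q}(\W(a2^j))}{a^{2h_q+1}}\Big)^{1/2}&=\kappa_{n,q}\big(\Bh_a(2^j)\big)^{1/2}+O_\bbP(a^{-h_q-1/2}),\label{e:red1}\\
\Big(\frac{\lambda_{p-r+q}(\bbE\W(a2^j))}{a^{2h_q+1}}\Big)^{1/2}&=\kappa_{n,q}\big(\B_a(2^j)\big)^{1/2}+O(a^{-h_q-1/2}).\label{e:red2}
\end{align}
This disposes of the noise and of the dimension $p$.

\subsection{Proving Theorem \ref{t:LLN}}

The next proposition contains all we need to know about $\kappa_{n,q}$.

\begin{proposition}\label{p:main}
Suppose $a\to\infty$ and $(A5)$ holds. Let $\B_n,\B_n'\ge0$ be random $r\times r$ matrices that converge in probability to the same deterministic matrix $\B>0$.
\begin{itemize}
\item[$(i)$] For each $q$, $\kappa_{n,q}(\B_n)\toP\zeta_q$, where $\zeta_q\in(0,\infty)$ is determined by $\h$, $\A$ and $\B$.
\item[$(ii)$] If $\zeta_\ell\ne\zeta_q$ for all $\ell\ne q$ with $h_\ell=h_q$, then there is a deterministic linear functional $L_q$ such that
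\[
\log\kappa_{n,q}(\B_n)-\log\kappa_{n,q}(\B_n')=L_q(\B_n-\B_n')+o_\bbP(1)\,\|\B_n-\B_n'\|.
\]
\end{itemize}
\end{proposition}

\noindent{\sc Proof of Theorem \ref{t:LLN}}: The bound \eqref{e:bulk} follows from \eqref{e:red0} and $\W(a2^j)\ge0$. Since $n_{a,j}\to\infty$, $(A3)$ gives $\Bh_a(2^j)\toP\B(2^j)$. The error term in \eqref{e:red1} vanishes because $h_q>-1/2$. So Proposition \ref{p:main}, $(i)$, yields \eqref{e:LLN}, where $\xi_q(2^j)$ is the value of $\zeta_q$ at $\B=\B(2^j)$.

Now let $\widetilde a=a2^j$. The matrix $\Bh_{\widetilde a}(1)=2^{-j(\h+\I/2)}\Bh_a(2^j)2^{-j(\h+\I/2)}$ also has a positive definite limit $\B(1)$. Hence the same argument applies at octave $0$ along $\widetilde a$, and $\xi_q(1)$ is the value of $\zeta_q$ at $\B=\B(1)$. As in \cite{ABDW}, \eqref{e:scaling} follows from $\W(\widetilde a)=\W(a2^j)$ and $\widetilde a^{\,2h_q+1}=2^{j(2h_q+1)}a^{2h_q+1}$. \hfill$\Box$

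\subsection{Proving Proposition \ref{p:main}}

Call a pair $(\M,\N)$ of symmetric $r\times r$ matrices \textit{definite} if $\M+\N>0$. Such pairs form an open set. For a definite pair, let $\mu_1(\M,\N)\le\dots\le\mu_r(\M,\N)$ be the roots, with multiplicity, of the polynomial
\begin{equation}\label{e:poly}
t\mapsto\det\big(\M-t(\M+\N)\big).
\end{equation}
Their basic properties are collected in Lemma \ref{l:pairs}. For the pair $(\K,\I)$, they are the numbers $\lambda_\ell(\K)/(1+\lambda_\ell(\K))$. Thus an exploding eigenvalue of $\K$ becomes a root that tends to $1$.

\medskip
\noindent{\sc Proof of Proposition \ref{p:main}}: Fix $q$. Let $\mathcal I_-$, $\mathcal I_0$ and $\mathcal I_+$ be the sets of indices $\ell$ with $h_\ell<h_q$, $h_\ell=h_q$ and $h_\ell>h_q$, respectively. They are consecutive intervals, and the first and last may be empty.

\medskip
\noindent\textbf{(a) An exact identity.} Define the diagonal matrices
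\[
\E_n=\diag\big(a^{h_\ell-h_q}\big),\qquad \Sb_n=\diag\big(\min\{1,a^{h_\ell-h_q}\}\big),\qquad \T_n=\diag\big(\min\{1,a^{h_q-h_\ell}\}\big),
\]
so that $\T_n\E_n=\Sb_n$. Given $\C\ge0$, let $\K_n=\R_n\E_n\C\E_n\R_n^*$. Then $\kappa_{n,\ell}(\C)=\lambda_\ell(\K_n)$ for $\ell\in\mathcal I_0$. The invertible matrix $\V_n=\T_n\R_n^{-1}$ satisfies
\[
\V_n\K_n\V_n^*=\Sb_n\C\Sb_n,\qquad \V_n\V_n^*=\T_n(\R_n^*\R_n)^{-1}\T_n=:\N_n.
\]
By Lemma \ref{l:pairs}, $(i)$,
\begin{equation}\label{e:key}
\kappa_{n,\ell}(\C)=\frac{\mu_\ell(\Sb_n\C\Sb_n,\N_n)}{1-\mu_\ell(\Sb_n\C\Sb_n,\N_n)},\qquad \ell\in\mathcal I_0.
\end{equation}

\noindent\textbf{(b) The limit.} Since $a\to\infty$, we have $\Sb_n\to\Sb$ and $\T_n\to\T$, where $\Sb$ and $\T$ are the coordinate projections onto $\mathcal I_0\cup\mathcal I_+$ and $\mathcal I_-\cup\mathcal I_0$, respectively. Therefore
\begin{equation}\label{e:limitpair}
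(\Sb_n\B_n\Sb_n,\N_n)\toP(\M_0,\N_0):=(\Sb\B\Sb,\T\A^{-1}\T),
\end{equation}
and likewise for $\B_n'$. Because $\B>0$ and $\A^{-1}>0$, the matrices $\M_0$ and $\N_0$ are positive semidefinite, and their kernels are the coordinate subspaces indexed by $\mathcal I_-$ and $\mathcal I_+$, respectively. These subspaces meet only at $\mathbf 0$, so $(\M_0,\N_0)$ is definite. Write $\mu_\ell^0=\mu_\ell(\M_0,\N_0)$. By Lemma \ref{l:pairs}, $(ii)$,
\begin{equation}\label{e:location}
\mu_\ell^0=0\ \text{ on }\mathcal I_-,\qquad 0<\mu_\ell^0<1\ \text{ on }\mathcal I_0,\qquad \mu_\ell^0=1\ \text{ on }\mathcal I_+.
\end{equation}
The functions $\mu_\ell$ are continuous by Lemma \ref{l:pairs}, $(iii)$. So \eqref{e:key} and \eqref{e:limitpair} prove $(i)$, with $\zeta_\ell=\mu_\ell^0/(1-\mu_\ell^0)$ for all $\ell\in\mathcal I_0$.

\medskip
\noindent\textbf{(c) The linearization.} By \eqref{e:location} and the hypothesis of $(ii)$, the root $\mu_q^0$ is simple and lies in $(0,1)$. By Lemma \ref{l:pairs}, $(iii)$, the function $F=\log\{\mu_q/(1-\mu_q)\}$ is continuously differentiable on a ball centered at $(\M_0,\N_0)$. With probability tending to $1$, this ball contains both $(\Sb_n\B_n\Sb_n,\N_n)$ and $(\Sb_n\B_n'\Sb_n,\N_n)$. Let $\Del_n=\B_n-\B_n'$, and let $\partial_1F$ be the differential of $F$ in its first argument. On that event, \eqref{e:key} gives
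\[
\log\kappa_{n,q}(\B_n)-\log\kappa_{n,q}(\B_n')=\int_0^1\partial_1F\big(\Sb_n(\B_n'+s\Del_n)\Sb_n,\N_n\big)[\Sb_n\Del_n\Sb_n]\,ds.
\]
The point at which $\partial_1F$ is evaluated tends to $(\M_0,\N_0)$ in probability, uniformly in $s$. Since $\partial_1F$ is continuous and $\Sb_n\to\Sb$, claim $(ii)$ holds with $L_q(\Del)=\partial_1F(\M_0,\N_0)[\Sb\Del\Sb]$. \hfill$\Box$

\subsection{Proving Theorem \ref{t:CLT}}

\noindent{\sc Proof of Theorem \ref{t:CLT}}: Fix $q$ and $j$. By Proposition \ref{p:main}, $(i)$, the leading terms on the right-hand sides of \eqref{e:red1} and \eqref{e:red2} tend in probability to $\xi_q(2^j)^{1/2}>0$. So, with probability tending to $1$, we may take logarithms in both relations, and the errors remain $O_\bbP(a^{-h_q-1/2})$. By \eqref{e:rates},
\[
\sqrt{n_{a,j}}\;a^{-h_q-1/2}\le\big(n/a^{2h_1+2}\big)^{1/2}\to0.
\]
Hence entry $(q,j)$ of the vector in \eqref{e:CLT} equals
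\begin{equation}\label{e:entry}
\sqrt{n_{a,j}}\,\big\{\log\kappa_{n,q}(\Bh_a(2^j))-\log\kappa_{n,q}(\B_a(2^j))\big\}+o_\bbP(1).
\end{equation}
By \eqref{e:scaling} and \eqref{e:gap}, Proposition \ref{p:main}, $(ii)$, applies to $\B_n=\Bh_a(2^j)$ and $\B_n'=\B_a(2^j)$. Call the resulting functional $L_{q,j}$. Since $\sqrt{n_{a,j}}\,\|\B_n-\B_n'\|=O_\bbP(1)$ by $(A3)$, expression \eqref{e:entry} equals
\[
L_{q,j}\Big(\sqrt{n_{a,j}}\,\big(\Bh_a(2^j)-\B_a(2^j)\big)\Big)+o_\bbP(1).
\]
By $(A3)$ and Slutsky's lemma, the whole vector converges in law to $(L_{q,j}(\boldsymbol\Gamma_j))_{q,j}$. This is a linear image of a centered Gaussian vector, which proves \eqref{e:CLT}. \hfill$\Box$

\begin{remark}
The proof also gives the limits in closed form. By step \textbf{(b)}, the $\zeta_\ell$, $\ell\in\mathcal I_0$, are the positive roots of $x\mapsto\det(\M_0-x\N_0)$. With $\J=\A^{-1}$ and blocks indexed by $\mathcal I_-,\mathcal I_0,\mathcal I_+$,
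\[
\M_0-x\N_0=\begin{pmatrix}-x\J_{--}&-x\J_{-0}&\mathbf 0\\-x\J_{0-}&\B_{00}-x\J_{00}&\B_{0+}\\\mathbf 0&\B_{+0}&\B_{++}\end{pmatrix}.
\]
Write $\C_\circ=\C_{00}-\C_{0+}\C_{++}^{-1}\C_{+0}$ for $\C>0$. Block inversion gives $\J_{00}-\J_{0-}\J_{--}^{-1}\J_{-0}=(\A_\circ)^{-1}$, so eliminating the two corner blocks leaves $\B_\circ-x(\A_\circ)^{-1}$. Thus the $\xi_\ell(2^j)$, $\ell\in\mathcal I_0$, are the ordered eigenvalues of $\A_\circ\,\B(2^j)_\circ$. These are the nonzero eigenvalues of the matrix $\boldsymbol\Lambda$ of \cite{ABDW}.
\end{remark}

\section{Conclusion and open problems}\label{s:conclusion}

In this paper, we have derived both limit theorems of high-dimensional wavelet eigenanalysis from one inequality, Lemma \ref{l:noise}, and one identity, \eqref{e:key}. Gaussianity enters only in the last sentence of the proof. Any other weak limit in $(A3)$ is carried to the log-eigenvalues by the same functionals $L_{q,j}$.

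Two questions raised in \cite{ABDW} are not treated here. $(i)$ When \eqref{e:gap} fails, the identity \eqref{e:key} still holds, but the limiting pair has a multiple root in $(0,1)$. We expect the fluctuations to depend on how fast the corresponding deterministic roots merge, compared with $n_{a,j}^{-1/2}$. $(ii)$ When $r\to\infty$, Lemma \ref{l:noise} and \eqref{e:key} remain valid, but steps \textbf{(b)} and \textbf{(c)} would need estimates that are uniform in $r$.

\appendix

\section{Assumptions on the wavelet multiresolution analysis}\label{s:MRA}

As in \cite{ABDW}, $\phi$ and $\psi$ come from an orthonormal multiresolution analysis and satisfy three conditions. $(W1)$: $\psi$ has unit $L^2$ norm and exactly $N_\psi\ge1$ vanishing moments. $(W2)$: $\phi$ and $\psi$ are integrable and compactly supported, with $\widehat\phi(0)=1$. $(W3)$: $|\widehat\psi(x)|(1+|x|)^\alpha$ is bounded for some $\alpha>1$. These conditions serve only for the definition \eqref{e:D} and for Section \ref{s:examples}.

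\section{Auxiliary statements}\label{s:aux}

Both lemmas are standard linear algebra, and we prove them in full. The first is Weyl's inequality for singular values, in a form that also covers the mean.

\begin{lemma}\label{l:noise}
Let $\W$, $\W_X$ and $\W_Z$ be taken at the same scale $a2^j$. For $\ell=1,\dots,p$,
\[
\big|\lambda_\ell(\W)^{1/2}-\lambda_\ell(\PP\W_X\PP^*)^{1/2}\big|\le\|\W_Z\|^{1/2}.
\]
If the three matrices are integrable, the same holds with each replaced by its mean.
\end{lemma}

\begin{proof}
Let $\uu\in\bbR^p$ be a unit vector. Then $(\uu^*\W\uu)^{1/2}$ is the $L^2$ norm of $k\mapsto\uu^*D(a2^j,k)$ under the uniform distribution on $\{1,\dots,n_{a,j}\}$. By \eqref{e:linear} and the triangle inequality,
\[
\big|(\uu^*\W\uu)^{1/2}-(\uu^*\PP\W_X\PP^*\uu)^{1/2}\big|\le(\uu^*\W_Z\uu)^{1/2}\le\|\W_Z\|^{1/2}.
\]
The claim follows from the Courant--Fischer formula, which for $\M\ge0$ reads
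\[
\lambda_\ell(\M)^{1/2}=\min_{\dim\mathcal U=\ell}\ \max_{\uu\in\mathcal U,\ \|\uu\|=1}(\uu^*\M\uu)^{1/2}.
\]
For the means, use the $L^2$ norm under the product of the uniform distribution and $\bbP$.
\end{proof}

The second lemma concerns the roots $\mu_\ell$ of \eqref{e:poly}.

\begin{lemma}\label{l:pairs}
The polynomial \eqref{e:poly} of a definite pair has $r$ real roots, and the following hold.
\begin{itemize}
\item[$(i)$] If $\K\ge0$ and $\V$ is invertible, then $\mu_\ell(\V\K\V^*,\V\V^*)=\lambda_\ell(\K)/(1+\lambda_\ell(\K))$.
\item[$(ii)$] If $(\M,\N)$ is definite and $\M,\N\ge0$, then all the roots lie in $[0,1]$. Exactly $\dim\ker\M$ of them equal $0$, and exactly $\dim\ker\N$ of them equal $1$.
\item[$(iii)$] Each $\mu_\ell$ is continuous on the set of definite pairs. It is continuously differentiable near any pair at which it is a simple root.
\end{itemize}
\end{lemma}

\begin{proof}
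With $\G=(\M+\N)^{-1/2}$, we have $\G\{\M-t(\M+\N)\}\G=\G\M\G-t\I$. Hence
\begin{equation}\label{e:sym}
\mu_\ell(\M,\N)=\lambda_\ell(\G\M\G),
\end{equation}
which is real and continuous in $(\M,\N)$.

For $(i)$, the polynomial is $(\det\V)^2\prod_\ell\{\lambda_\ell(\K)-t(1+\lambda_\ell(\K))\}$, and $x\mapsto x/(1+x)$ is increasing on $[0,\infty)$.

For $(ii)$, use \eqref{e:sym}. The matrices $\G\M\G$ and $\I-\G\M\G=\G\N\G$ are positive semidefinite and have the same ranks as $\M$ and $\N$.

For $(iii)$, the determinant in \eqref{e:poly} is a polynomial in $(t,\M,\N)$, and its $t$-derivative is nonzero at a simple root. By the implicit function theorem, nearby pairs have a unique root close to that one, and it depends smoothly on the pair. By continuity, this root is $\mu_\ell$.
\end{proof}

\end{document}
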